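\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\calC}{\mathcal C}
\newcommand{\wlambda}{\widehat\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Cross-Sectional HIV Incidence Estimation\\ with an Arbitrary, Unknown Recency Assay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The snapshot and adjusted estimators of HIV incidence are known to be consistent when recent
incidence is constant and the false-recent probability does not vary with infection duration.
We remove both conditions. The density of infection durations need only lie in a known Hilbert
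ball, such as a Sobolev ball, and nothing is assumed about how the assay reading depends on
duration. This dependence is learned from an external study. We give a closed-form estimator
and confidence interval, and show that the estimator is consistent whenever any estimator is.
Suppose that the survey has size $n$, the external study has size of order $m\ge n$, and the
reading has $k$ categories, none of them rare. Then, for every assay, the error is within a
factor of order $1+(kn/m)^{1/4}$ of the minimax error attainable with full knowledge of that
assay. No estimator achieves a factor of smaller order. We also treat general convex classes of
epidemics, for which the same error bound is shown to be false and a sharp replacement is given.
\end{abstract}

\section{Introduction}

HIV incidence can be estimated without following a cohort, by applying a test for recent
infection to the HIV-positive members of a single survey \cite{BQ}. Let $N_{neg}$, $N_{pos}$ and
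$N_{rec}$ count the HIV-negative, HIV-positive and test-recent subjects. The snapshot estimator
\cite{KB} and the adjusted estimator \cite{Kass} are
\begin{equation}\label{eq:old}
\frac{N_{rec}}{N_{neg}\,\mu}\qquad\text{and}\qquad
\frac{N_{rec}-N_{pos}\beta}{N_{neg}(\Omega-\beta T^*)} .
\end{equation}
Here $\mu$ is the mean window period, $\Omega$ is the mean duration of recent infection up to a
cutoff $T^*$, and $\beta$ is the false-recent rate. All three are estimated from an external
study of subjects with known infection durations.

Gao and Bannick \cite{GB} identified conditions under which these estimators are consistent.
Their Theorems 1 and 2 require constant incidence and prevalence before the survey, and a
test-recent probability that is eventually zero (snapshot) or constant beyond $T^*$ (adjusted).
They also showed that a trend in incidence, or a varying false-recent probability, produces
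bias, and they raised the use of the full assay reading as a direction for further work. Later
extensions cover prior HIV test results \cite{Ban}, heterogeneous populations \cite{WDG} and
non-representative samples \cite{PBG}, but retain constant recent incidence. Continuous readings
have been used through parametric marker models \cite{Som}.

Without these conditions, incidence is a linear functional in an inverse problem whose operator
is estimated. If the operator is known, the minimax error is given by a modulus of continuity
\cite{DL,Don,JN}. Optimal rates with an estimated operator have been obtained over classes of
operators with a prescribed degree of ill-posedness \cite{HR,BJ}. Related problems arise with
many weak instruments. There, sample splitting removes a bias of order $k$ \cite{AK}, a threshold
of order $\sqrt k$ governs linear models \cite{MS}, and nonparametric versions have been
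developed \cite{BKL,LKB}. For deciding between two distributions known only through samples,
Gerber and Polyanskiy \cite{GP} found the exact trade-off between the two sample sizes.

In this paper we construct an estimator whose error is bounded, in finite samples, by the modulus
of the actual assay. No identification, rank or ill-posedness condition is imposed. We show that
the radius at which the modulus is evaluated is the smallest possible. The trade-off of
\cite{GP} thus extends from two hypotheses to estimation with an infinite-dimensional nuisance
parameter in any Hilbert ball, but, as we also show, not in every convex set. To our knowledge
these results are new for inverse problems generally, as well as for incidence estimation.
Section \ref{sec:ex} recovers the theorems of \cite{GB} and gives examples beyond them. Proofs
are in Section \ref{sec:proofs}.

\section{Theoretical Model}

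\subsection{Notation}

As in \cite{GB}, $T$ is the infection time and $A(t)$ indicates eligibility at the survey time
$t$. The prevalence is $p=\Pr(T\le t\mid A(t)=1)<1$. Let $f(u)$, $u\ge0$, be the density of the
duration $U=t-T$ among eligible subjects. It has total mass $p$, and we take it to be
right-continuous at zero. The incidence at time $t$ is then
\[
\lambda=h(0),\qquad\text{where } h(u)=f(u)/(1-p).
\]
Since $h$ refers only to those eligible at time $t$, no assumption on mortality or migration is
needed for this identity.

\subsection{Cross-Sectional Sample and External Study}

The survey consists of $n$ independent eligible subjects. We observe HIV status and, for positive
subjects, a reading $M$. The \emph{assay} is the conditional law of $M$ given $U$. It is arbitrary
and unknown. The external study is independent of the survey and consists of $4m$ independent
pairs $(U,M)$ from the same assay, with $U$ drawn from a known density $g$. Expectations of
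functions of $(U,M)$ always refer to this study.

Let $X$ be the reading grouped into $k$ categories, $q_x=\Pr(X=x)$ its law in the external study,
and $N_x$ the number of positive survey subjects in category $x$. A conventional recency test has
$k=2$.

\subsection{Assumptions}

Some restriction on $h$ is unavoidable, because the target is its value at one point.

\begin{assumption}\label{as:1}
There are a known separable Hilbert space $H$, a known measurable map $\psi$ into $H$ with
$\|\psi(u)\|\le1$, and $B\ge1$, such that $h=rg$ with
\[
r(u)=\ip{\nu}{\psi(u)}\ge0,\qquad \|\nu\|\le B .
\]
Both $\psi$ and $g$ are right-continuous at zero, and $g(0)>0$.
\end{assumption}

We call such $\nu$ \emph{admissible}. With $b=g(0)\psi(0)$ we have $\lambda=\ip{b}{\nu}$.
Polynomial trends, step functions and Sobolev balls of any order above $1/2$ are all covered. The
next condition is used only for lower bounds. It says that the admissible set has an interior point.

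\begin{assumption}\label{as:2}
For some $\nu_0$ and $c_0\in(0,1]$, $\|\nu_0\|\le B-c_0$ and $r_0(u)=\ip{\nu_0}{\psi(u)}\ge2c_0$
for all $u$.
\end{assumption}

\begin{remark}
Read literally, the hypotheses of Theorems 1 and 2 of \cite{GB} make
$s\mapsto\Pr(T\le s\mid A(t)=1)$ constant just before $t$, which forces $\lambda=0$. Their
derivations use only that $h$ is constant on an initial interval, and establish consistency. We
compare our results with that version.
\end{remark}

Let $Y$ stand for $M$ or $X$. Both estimators in (\ref{eq:old}) have the form
$N_{neg}^{-1}\sum_{pos}w(Y_i)$ for a score $w$. Such an estimator converges to
$\ip{\nu}{E\{w(Y)\psi(U)\}}$. Balancing its worst-case bias against its variance leads to the
modulus
\begin{equation}\label{eq:mod}
\omega_Y(\eps)^2=\inf_w\Big[\big\|b-E\{w(Y)\psi(U)\}\big\|^2+\eps^2E\{w(Y)^2\}\Big].
\end{equation}
Define $\calK:H\to L^2(Y)$ by $\calK\nu=E\{\ip{\nu}{\psi(U)}\mid Y\}$. Then $\|\calK\|\le1$ and
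$\calK^*w=E\{w(Y)\psi(U)\}$. Solving the ridge problem (\ref{eq:mod}) gives, for $\eps>0$,
\begin{equation}\label{eq:dual}
\omega_Y(\eps)^2=\eps^2\ip{b}{(\calK^*\calK+\eps^2I)^{-1}b}
=\max\big\{\ip b\delta^2:\ \|\delta\|^2+\eps^{-2}\|\calK\delta\|^2\le1\big\}.
\end{equation}
The modulus is nondecreasing, $\omega_Y(a\eps)\le a\,\omega_Y(\eps)$ for $a\ge1$, and
$\omega_Y(\eps)\ge\eps\|b\|/\sqrt2$ for $\eps\le1$. Also, $\omega_Y(0)$ is the norm of the
projection of $b$ on the null space of $\calK$.

\subsection{The Estimator}

Substituting an estimate of $\calK$ into (\ref{eq:mod}) adds noise of order $k/m$ to
$\calK^*\calK$. Most of this noise lies in a few directions of $H$, and the key step is to
separate them. We use ridge regression on the other directions, and split-sample instruments, in
the spirit of \cite{AK}, on these few. Fix $\gamma>0$ and divide the external study into folds
$0,1,2,3$ of size $m$.

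\begin{enumerate}
\item Let $\widehat q_x$ be the proportion of fold 0 in category $x$. Keep the categories with
$m\widehat q_x\ge16\log(2km)$. From now on, $x$ ranges over kept categories. Let
$\widehat\Gamma_x$ be the average of $\psi(U)\otimes\psi(U)$ over the members of fold 0 in
category $x$, and put $\widehat\Gamma=k^{-1}\sum_x\widehat\Gamma_x$. Let $P$ be the projection on
the eigenvectors of $\widehat\Gamma$ with eigenvalue above $m\gamma/k$, and let $Q=I-P$.

\item Define a vector $y$ and, for $i=1,2,3$, operators $K_i$ on $H$ by
\[
y_x=\frac{N_x}{N_{neg}\sqrt{\widehat q_x}},\qquad
(K_i\nu)_x=\frac1{m\sqrt{\widehat q_x}}\sum_{j\in\text{fold }i}\ip{\nu}{\psi(U_j)}\,1\{X_j=x\}.
\]

\item Put $L=K_1Q$, $J=\gamma(LL^*+\gamma I)^{-1}$ and $\widehat w=\gamma^{-1}JLb$. On the range
of $P$, put $\widehat S=PK_2^*JK_3P+\gamma I$ and $\widehat b=P(b-K_3^*\widehat w)$.
\end{enumerate}
The estimator and its error scale are
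\begin{align*}
\wlambda&=\ip{\widehat w}{y}+\ip{\widehat b}{\widehat S^{-1}PK_2^*Jy},\\
\widehat R^2&=\|Qb-L^*\widehat w\|^2+\gamma\|\widehat w\|^2
+\gamma\big|\ip{\widehat b}{\widehat S^{-1}\widehat b}\big|+\gamma\|b\|^2 .
\end{align*}
If $N_{neg}=0$ or $\widehat S$ is singular, set $\wlambda=0$ and $\widehat R=\infty$. Like
(\ref{eq:old}), $\wlambda$ is a weighted sum of the ratios $N_x/N_{neg}$. All calculations take
place in the span of $b$ and the observed $\psi(U_j)$.

\subsection{Consistency and Optimality}

Define
\[
\eps_*^2=\frac1n+\sqrt{\frac{k}{nm}}+\frac{\sqrt k}{m},\qquad
\pi=\sum_{x:\ mq_x<32\log(2km)}q_x ,
\]
where the sum is over all $k$ categories. Thus $\pi$ is the probability of the \emph{rare}
categories.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:1} holds, and let $\alpha\in(0,1)$ and $\eps_*^2\le\gamma\le1$.
There is a constant $C$, depending only on $\alpha$ and $B$, such that for every assay and every
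admissible $\nu$, with probability at least $1-\alpha-(11+4B)\eps_*^2/\gamma$,
\[
|\wlambda-\lambda|\le C\widehat R\qquad\text{and}\qquad
\widehat R\le C\,\omega_X\big(\sqrt{\gamma+\pi}\big).
\]
\end{theorem}

Take $\gamma=(11+4B)\eps_*^2/\alpha$. Then $\wlambda\pm C\widehat R$ has coverage at least
$1-2\alpha$, whether or not $\lambda$ is identified. If no category is rare, the error and the
length of the interval are at most a constant times $\omega_X(\eps_*)$ with the same probability.
(If this $\gamma$ exceeds one, the trivial bound $\lambda\le B\|b\|$ is already of that order.)

The benchmark is the error of an investigator who knows the assay. The following bound is the
classical two-point argument \cite{DL}, adapted to the present sampling scheme.

\begin{theorem}\label{thm:oracle}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold. For every assay and every estimator
$\widetilde\lambda$ based on the reading $Y$, even one that uses knowledge of the assay, some
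admissible $\nu$ satisfies
\[
\Pr\big\{|\widetilde\lambda-\lambda|\ge\tfrac12c_0\,\omega_Y(n^{-1/2})\big\}\ge\tfrac14 .
\]
If $\omega_Y(0)>0$, two admissible $\nu$ with different incidences give the same law of the data.
\end{theorem}

Refining the categories now gives a necessary and sufficient condition for consistency.

\begin{corollary}\label{cor:cons}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold and that $M$ is a random vector. As
$n,m\to\infty$, let the categories run through nested finite partitions that generate the Borel
sets, slowly enough that $k\log(2km)/m\to0$. Take $\gamma=\eps_*$. If $\omega_M(0)=0$, then
$\wlambda$ is consistent for every admissible $\nu$. If $\omega_M(0)>0$, no estimator has this
property, even if the assay is known.
\end{corollary}

When no category is rare, Theorems \ref{thm:main} and \ref{thm:oracle} differ by at most a
constant times
\[
\kappa=\eps_*\sqrt n\ \asymp\ 1+(kn/m)^{1/4}+(kn^2/m^2)^{1/4},
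\]
because $\omega_X(\eps_*)\le\kappa\,\omega_X(n^{-1/2})$. One would like to remove this factor. The
next theorem shows that this is impossible, in every model in which prevalence alone does not
determine incidence.

\begin{theorem}\label{thm:sharp}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold and that $b$ is not a multiple of
$E\psi(U)$. There is $c>0$, and for each $\kappa_0\ge1$ there is $\eps_0>0$, with the following
property. Let $k\ge4$ be even, $\kappa\le\kappa_0$ and $\eps_*\le\eps_0$. For every function
$\widetilde\lambda$ of the two samples, there are an assay with $k$ categories, all with
$q_x\ge1/(4k)$, and an admissible $\nu$ such that
\[
\Pr\big\{|\widetilde\lambda-\lambda|\ge c\,\kappa\,\omega_X(n^{-1/2})\big\}\ge\tfrac14 .
\]
The constant $c$ does not depend on $\kappa_0,k,n,m$. If $H$ is finite-dimensional, $\eps_0$ does
not depend on $\kappa_0$.
\end{theorem}

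These assays have no rare category once $m\ge128k\log(2km)$. In that range the cost of not
knowing the assay is therefore exactly of order $\kappa$. In particular, it is bounded for all
assays if and only if $m$ is at least of order $kn$.

\subsection{General Convex Classes}

Lipschitz or monotonicity constraints confine $\nu$ to a closed convex set $\calV$ of admissible
values that need not be a ball. The corresponding modulus \cite{Don} is
\[
\omega_\calV(\eps)=\sup\big\{\ip{b}{\nu-\nu'}:\ \nu,\nu'\in\calV,\ \|\calK(\nu-\nu')\|\le\eps\big\},
\qquad Y=X .
\]
It is natural to conjecture that the error bound of Theorem \ref{thm:main} holds with
$\omega_\calV$ in place of $\omega_X$. It does not.

\begin{theorem}\label{thm:convex}
(a) Suppose that Assumption \ref{as:1} holds. There is an estimator whose error, for every assay
and every $\nu\in\calV$, is at most $C\,\omega_\calV(\sqrt{1/n+k/m+\pi})$ with probability at
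least $1-\alpha-1/m-4B/n$. Here $C$ depends only on $\alpha$ and $B$.

(b) For every $C>0$ there is $c>0$ with the following property. For all sufficiently large even
$k$, all $m\ge k^2$ and all $n\le m$, there are a model with $B=2$ and a set $\calV$ such that
every function $\widetilde\lambda$ of the two samples satisfies
\[
\Pr\big\{|\widetilde\lambda-\lambda|>C\,\omega_\calV\big(c\sqrt{k/m}\big)\big\}\ge\tfrac14
\]
for some $\nu\in\calV$ and some assay with $k$ equally likely categories.
\end{theorem}

For $n=m$, the smallest radius that works for all assays is thus of order $k^{1/4}/\sqrt n$ for
Hilbert balls, but of order $k^{1/2}/\sqrt n$ for general convex classes.

\section{Examples}\label{sec:ex}

\subsection{Constant Incidence and Constant False-Recent Rate}

Let $\phi(u)$ be the test-recent probability of a binary test, so that
$\Omega=\int_0^{T^*}\phi$. Suppose that $\phi=\beta$ beyond $T^*$, that $h$ and $g$ are constant on
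$[0,T^*]$, and that $\Omega\ne\beta T^*$. The data depend on the tail of $h$ only through its
integral, so we may take $r$ constant beyond $T^*$. Assumption \ref{as:1} holds with
$\psi(u)=(1\{u\le T^*\},1\{u>T^*\})$. The score $w=(1\{\text{recent}\}-\beta)/(\Omega-\beta T^*)$
defines the adjusted estimator and satisfies $E\{w\psi(U)\}=b$. Hence $\omega_X(\eps)=O(\eps)$, and
Theorem \ref{thm:main} gives an error of order $n^{-1/2}+m^{-1/2}$. The snapshot estimator is the
case $\beta=0$. This is the setting of Theorems 1 and 2 of \cite{GB}.

\subsection{Trends and Varying False-Recent Rates}

Let $r$ be a polynomial on $[0,T^*]$ and a step function beyond $T^*$. Then $H$ is
finite-dimensional, and $\omega_X(0)=0$ implies $\omega_X(\eps)=O(\eps)$. So incidence is either
unidentified or estimated by $\wlambda$ at the parametric rate.

For instance, let $h(u)=\lambda+\rho u$ on $[0,T^*]$, and let $X$ record two tests with constant
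false-recent rates. Their adjusted estimators converge to $\lambda+\rho s_1$ and $\lambda+\rho s_2$,
where $s_1,s_2$ are the mean shadow times of \cite{GB}. If $s_1\ne s_2$, combining the two scores
with weights $s_2/(s_2-s_1)$ and $-s_1/(s_2-s_1)$ gives $\omega_X(0)=0$. The shadow bias is then
removed.

\subsection{Smooth Epidemics}

Let $g$ be uniform on $[0,\tau]$ and let $H$ be a Sobolev space of order above $1/2$, with $\psi(u)$
representing evaluation at $u$. No reading with a fixed finite number of categories permits
consistent estimation. Indeed, $\omega_X(0)=0$ would express $r(0)$ as the integral of $r$ against
a bounded function for every smooth $r$.

A continuous reading can succeed. Let $M=\varphi(U)+Z$, where $Z$ is independent of $U$ and has a
nonvanishing characteristic function. Suppose that $\varphi$ is continuous and that each value it
takes on some interval $[0,u_0]$ is taken only once on $[0,\tau]$. It may later rise and fall, for
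example under treatment. If $\calK\delta=0$, deconvolution shows that the image under $\varphi$ of
the signed measure $\ip{\delta}{\psi(u)}\,du$ vanishes. Hence $\ip{\delta}{\psi(u)}=0$ on
$[0,u_0]$, and $\ip b\delta=0$. By Corollary \ref{cor:cons}, $\wlambda$ is consistent, although it
uses neither $\varphi$ nor the law of $Z$.

\section{Discussion}

The constancy conditions of \cite{GB} are one way of ensuring that $\omega_M(0)=0$. Within
Assumptions \ref{as:1} and \ref{as:2}, that equation is exactly what consistency requires. When it
fails, the interval of Theorem \ref{thm:main} remains valid. Finer categories lower the modulus but
raise $\eps_*$. For samples of comparable size, the worst-case cost of calibrating $k$ categories is
a factor of order $k^{1/4}$.

We have assumed that the assay behaves identically in the two studies, that the external specimens
are independent, and that their duration density is known. The constants come from Markov's
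inequality and are conservative, and we have not studied numerical performance. Optimality is
relative to a given grouping of the reading, and we do not claim that the term $\pi$ is sharp.
Finally, Theorem \ref{thm:convex} determines the radius for general convex classes, but not the
worst-case ratio of the error to $\omega_\calV(n^{-1/2})$. For $m\ge n$ and no rare categories, it
bounds that ratio by a multiple of $1+(kn/m)^{1/2}$. Whether the exponent can be lowered to $1/4$
remains open.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We discard three exceptional events, identified below, of total probability at most
$(11+4B)\eps_*^2/\gamma$. We write $Z\lesssim Z'$ if, for each $\alpha'>0$, we have $Z\le C'Z'$
outside these events and a further event of probability at most $\alpha'$, with $C'$ depending only
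on $\alpha'$ and $B$. Each such bound follows from a conditional second moment and Markov's
inequality, and finitely many are used. Note that $\gamma\ge1/n+\sqrt k/m$. The Hilbert--Schmidt
norm is written $\|\cdot\|_F$.

\paragraph{Step 1: fold 0.}
Let $\tau_0=16\log(2km)$. By Chernoff's bounds, a category with $mq_x\ge\tau_0/2$ has
$\widehat q_x\notin[q_x/2,2q_x]$ with probability at most $2e^{-\tau_0/16}=1/(km)$. A category with
$mq_x<\tau_0/2$ is kept with probability at most $e^{-\tau_0/6}\le1/(km)$. So, outside a first
exceptional event of probability $1/m\le\eps_*^2/\gamma$, all kept categories satisfy
$q_x/2\le\widehat q_x\le2q_x$, and all discarded ones are rare.

Let $\Gamma=k^{-1}\sum_xE\{\psi(U)\otimes\psi(U)\mid X=x\}$, summed over kept categories. Given the
category labels of fold 0, the $\widehat\Gamma_x$ are independent, $\widehat\Gamma$ has mean
$\Gamma$, and $E\|\widehat\Gamma-\Gamma\|_F^2\le1/k$. Since $\operatorname{tr}\widehat\Gamma\le1$ and
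$k^{-1/2}\le m\gamma/k$,
\begin{equation}\label{eq:split}
\ell:=\operatorname{rank}P\le\frac{k}{m\gamma},\qquad
\|Q\Gamma Q\|\le\frac{m\gamma}k+\|\widehat\Gamma-\Gamma\|_F\lesssim\frac{m\gamma}k .
\end{equation}
From now on we condition on fold 0.

\paragraph{Step 2: the noise.}
Let $K=EK_i$ and $\Delta_i=K_i-K$. For a fixed vector $v$, $\Delta_i^*v$ is a centered average of
$m$ independent copies of $v_X\psi(U)/\sqrt{\widehat q_X}$ (taken as zero if $X$ is discarded).
Therefore, for any vector $v$ and operator $V$ independent of fold $i$,
\begin{equation}\label{eq:noise}
E\|\Delta_i^*v\|^2\le2\|v\|^2/m,\qquad E\|V\Delta_i\|_F^2\le2\|V\|_F^2/m .
\end{equation}
The second bound follows by applying the first to the rows of $V$.

Put $\bar\nu=(1-p)\nu$ and $\bar y_x=N_x/(n\sqrt{\widehat q_x})$. A survey subject is positive and in
category $x$ with probability $(1-p)E[r(U)1\{X=x\}]\le Bq_x$. Hence $E\bar y=K\bar\nu$ and
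$\operatorname{Cov}(\bar y)\preceq(2B/n)I$. Write
\[
\bar y-K_3P\bar\nu=\zeta+z,\qquad \zeta=\bar y-K\bar\nu-\Delta_3P\bar\nu,\qquad
z=KQ\bar\nu=L\bar\nu-e,\qquad e=\Delta_1Q\bar\nu .
\]
The vector $\zeta$ is centered, independent of folds 1 and 2, and has covariance at most
$(2B/n+2B^2/m)I$. Summing the variances of the coordinates of $e$ gives
$E\|e\|^2\le(2k/m)\ip{Q\bar\nu}{\Gamma Q\bar\nu}$. Also $0\prec J\preceq I$ and
$\|J^{1/2}L\|^2\le\gamma$. By (\ref{eq:split}),
\begin{equation}\label{eq:ez}
\|e\|\lesssim\sqrt\gamma,\qquad\|J^{1/2}z\|\lesssim\sqrt\gamma .
\end{equation}

\paragraph{Step 3: $\widehat S$ is invertible.}
Condition also on fold 1. Let $F=KP$, let $S=F^*JF+\gamma I$ on the range of $P$, and let
$V=S^{-1/2}F^*J^{1/2}$. Then $\|V\|\le1$ and $\|V\|_F^2\le\ell$. The operator
$\Xi=S^{-1/2}\widehat SS^{-1/2}$ satisfies
\[
\Xi-I=VJ^{1/2}\Delta_3PS^{-1/2}+\big(VJ^{1/2}\Delta_2PS^{-1/2}\big)^*
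+S^{-1/2}P\Delta_2^*J\Delta_3PS^{-1/2}.
\]
Two applications of (\ref{eq:noise}) give $E\|\Delta_2^*J\Delta_3\|_F^2\le4k/m^2$. Since
$\|S^{-1}\|\le1/\gamma$,
\[
E\|\Xi-I\|_F\le2\sqrt{\frac{2\ell}{m\gamma}}+\frac{2\sqrt k}{m\gamma}
\le\frac{5\sqrt k}{m\gamma}\le\frac{5\eps_*^2}{\gamma}.
\]
Outside a second exceptional event of probability $10\eps_*^2/\gamma$, we have $\|\Xi-I\|\le1/2$.
Then $\|\Xi^{-1}\|\le2$ and
\begin{equation}\label{eq:equiv}
\tfrac29\|S^{-1/2}\widehat b\|^2\le\ip{\widehat b}{\widehat S^{-1}\widehat b}
\le6\|S^{-1/2}\widehat b\|^2 .
\end{equation}

\paragraph{Step 4: the error.}
Let $\widehat\nu=\widehat S^{-1}PK_2^*J\bar y$ and
$W=S^{-1/2}PK_2^*J=VJ^{1/2}+S^{-1/2}P\Delta_2^*J$. Then
\[
\Xi S^{1/2}(\widehat\nu-P\bar\nu)=W\zeta+Wz-\gamma S^{-1/2}P\bar\nu .
\]
By (\ref{eq:noise}), $E\|W\|_F^2\le\ell+2k/(m\gamma)\le3k/(m\gamma)$. Thus
\[
E\|W\zeta\|^2\le\frac{6B^2}\gamma\Big(\frac k{nm}+\frac k{m^2}\Big)
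\le\frac{6B^2\eps_*^4}{\gamma}\le6B^2\gamma .
\]
By (\ref{eq:noise}), (\ref{eq:ez}) and $m\gamma\ge1$, we have
$\|Wz\|\le\|J^{1/2}z\|+\gamma^{-1/2}\|\Delta_2^*Jz\|\lesssim\sqrt\gamma$. The last term has norm at
most $B\sqrt\gamma$. Hence $\|S^{1/2}(\widehat\nu-P\bar\nu)\|\lesssim\sqrt\gamma$.

Now let $\widehat\theta=\ip{\widehat w}{\bar y}+\ip{\widehat b}{\widehat\nu}$. By the definition of
$\widehat b$,
\[
\widehat\theta-(1-p)\lambda=\ip{\widehat w}{\zeta-e}+\ip{L^*\widehat w-Qb}{\bar\nu}
+\ip{\widehat b}{\widehat\nu-P\bar\nu}.
\]
Since $\widehat w$ is independent of $\zeta$, the three terms are $\lesssim\sqrt\gamma\|\widehat w\|$,
$\lesssim\|Qb-L^*\widehat w\|$ and $\lesssim\sqrt\gamma\|S^{-1/2}\widehat b\|$ in absolute value. By
(\ref{eq:equiv}), each is $\lesssim\widehat R$. With $\widehat p=N_{pos}/n$ we have
$\wlambda=\widehat\theta/(1-\widehat p)$, so
\[
\wlambda-\lambda=\frac{\widehat\theta-(1-p)\lambda+\lambda(\widehat p-p)}{1-\widehat p}.
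\]
Here $p/(1-p)=Er(U)\le B$. By Chebyshev's inequality, $1-\widehat p\ge(1-p)/2\ge1/(2+2B)$ outside a
third exceptional event of probability $4B/n\le4B\eps_*^2/\gamma$. Finally
$\lambda|\widehat p-p|\lesssim\|b\|/\sqrt n\le\widehat R$. This proves
$|\wlambda-\lambda|\lesssim\widehat R$.

\paragraph{Step 5: the size of $\widehat R$.}
The function $v\mapsto\|Qb-L^*v\|^2+\gamma\|v\|^2$ is minimized at $\widehat w$. Call its minimum
$R_0^2$. Its value at $\widehat w+J^{1/2}v'$ is $R_0^2+\gamma\|v'\|^2$. Put $b'=Pb-F^*\widehat w$. As
$F^*$ and $L^*$ have ranges in $PH$ and $QH$, the ridge identity used in (\ref{eq:dual}) gives
\begin{align}
\min_v\big\{\|b-(F+L)^*v\|^2+\gamma\|v\|^2\big\}
&=R_0^2+\min_{v'}\big\{\|b'-F^*J^{1/2}v'\|^2+\gamma\|v'\|^2\big\}\notag\\
&=R_0^2+\gamma\|S^{-1/2}b'\|^2 .\label{eq:schur}
\end{align}
Let $w$ attain (\ref{eq:mod}) at $\eps^2=\gamma+\pi$, and take $v_x=w(x)\sqrt{\widehat q_x}$. Then
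$\|v\|^2\le2Ew^2$, and $\|K^*v-E\{w(X)\psi(U)\}\|^2\le\pi Ew^2$ because discarded categories are
rare. Moreover $(F+L)^*v=K^*v+Q\Delta_1^*v$, with $\|\Delta_1^*v\|^2\lesssim\gamma\|v\|^2$. So
(\ref{eq:schur}) is $\lesssim\omega_X(\sqrt{\gamma+\pi})^2$. Next,
\[
\sqrt\gamma\,\|S^{-1/2}(\widehat b-b')\|\le\|\Delta_3^*\widehat w\|
\lesssim\sqrt\gamma\|\widehat w\|\le R_0 .
\]
Together with (\ref{eq:equiv}) and $\gamma\|b\|^2\le2\omega_X(\sqrt\gamma)^2$, this gives
$\widehat R\lesssim\omega_X(\sqrt{\gamma+\pi})$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:oracle} and Corollary \ref{cor:cons}}

Write $d_H^2(\mathsf P,\mathsf Q)=\int(\sqrt{d\mathsf P}-\sqrt{d\mathsf Q})^2$. This is subadditive
over products, and total variation distance is at most $d_H$. We use Le Cam's bound: if two laws, or
two mixtures of laws, are within total variation $a$ and their incidences differ by $2\delta_0$, then
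under one of them any estimator errs by at least $\delta_0$ with probability at least $(1-a)/2$.

Let $\delta$ attain (\ref{eq:dual}) at $\eps=n^{-1/2}$ and put $\nu_\pm=\nu_0\pm c_0\delta/2$. These
are admissible, $\calK\nu_\pm\ge c_0$, and their incidences differ by $c_0\omega_Y(n^{-1/2})$. The law
of one survey observation is obtained by normalizing a measure with a unit atom at ``negative'' and
density $\calK\nu_\pm$ with respect to the law of $Y$. The square roots of the unnormalized
densities have norm at least one, and their squared distance is at most
$\|c_0\calK\delta\|^2/(4c_0)\le1/(4n)$. Normalizing them is a projection on the unit ball, so it does
not increase distance. The two survey laws thus have $d_H\le1/2$, and the external study does not
depend on $\nu$. Le Cam's bound proves the first claim. For the second, take a unit vector $\delta$
with $\calK\delta=0$ and $\ip b\delta\ne0$.

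In the corollary, $\gamma$, $\eps_*^2/\gamma$ and $\pi\le32k\log(2km)/m$ all tend to zero. For any
$w\in L^2(M)$, martingale convergence gives $E\{w(M)\mid X\}\to w(M)$ in $L^2$. Using these scores in
(\ref{eq:mod}) gives $\limsup\omega_X(\sqrt{\gamma+\pi})\le\omega_M(0)$. Now apply Theorem
\ref{thm:main} for each $\alpha$. The converse is the second claim of Theorem \ref{thm:oracle}.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:sharp}}

If $m>kn$, then $\kappa\le\sqrt3$, and Theorem \ref{thm:oracle} applies to any assay with equally
likely categories. So assume $m\le kn$. Constants $C$ below depend only on the model. We use paired
sign perturbations as in \cite{Pan,GP}.

\paragraph{Two epidemics.}
Choose a unit vector $\eta$ orthogonal to $E\psi(U)$ with $\ip\eta b>0$, and put
$\xi(u)=\ip\eta{\psi(u)}$. Then $|\xi|\le1$ and $E\xi=0$. Also $E\xi^2>0$, by right-continuity at
zero. The vectors $\nu_0\pm c_0\eta$ are admissible, with $r_\pm=r_0\pm c_0\xi$. They have the same
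prevalence, and their incidences differ by $2c_0\ip\eta b$.

Choose a bounded function $a_0$ with $\|b-E\{a_0(U)\psi(U)\}\|\le1/\kappa_0$. A multiple of the
indicator of a short interval $[0,u_0]$ will do. If $H$ is finite-dimensional, the subspace of all
such expectations is closed, so one $a_0$ makes the difference zero. Let $a=a_0-c_1\xi$ with
$c_1=E(a_0\xi)/E\xi^2$. Then $E(a\xi)=0$ and $|c_1|\le(\|b\|+1)/E\xi^2$. Put $\Lambda=1+2\sup|a|$ and
$\eps_0=1/\Lambda$.

\paragraph{The assays.}
Write $k=2d+2$. The reading is a pair $(j,z)$ with $j\in\{0,\dots,d\}$ and $z=\pm1$. Independently of
$U$, the index $j$ equals $0$ with probability $1/2$ and is otherwise uniform on $\{1,\dots,d\}$. Given
$U=u$ and $j$, the sign $z$ has mean $a(u)/\Lambda$ if $j=0$, and mean $\rho\sigma_js(u)$ if $j\ge1$.
Here $\sigma\in\{\pm1\}^d$, $s=\xi-c_2$ with $|c_2|\le1$ chosen below, and $\rho=c_3\eps_*$ for a small
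constant $c_3\le1/4$. All $q_x$ are at least $1/(4k)$. The score
\[
w(j,z)=2\Lambda z\,1\{j=0\}+2c_1\rho^{-1}\sigma_jz\,1\{j\ge1\}+c_1c_2
\]
satisfies $E\{w\psi\}=E\{a_0\psi\}$. Since $\Lambda\le1/\eps_*$,
\begin{equation}\label{eq:small}
\omega_X(n^{-1/2})\le1/\kappa_0+Cn^{-1/2}(\Lambda+1/\rho)\le C/(c_3\kappa).
\end{equation}

Give $\sigma$ the uniform prior under each of $r_+$ and $r_-$. Condition on all the data except the
signs with $j\ge1$. Since $E\xi=E(a\xi)=0$, the conditioning variables have the same law under both
hypotheses and are independent of $\sigma$. Let $n_j$ and $m_j$ count the survey and external
subjects with index $j$. The groups of signs for different $j\ge1$ are conditionally independent.

\paragraph{Case $n\le m\le kn$.}
Here $\eps_*^4\le9k/(nm)$. Take $c_2=E(r_0\xi)/Er_0$ under both hypotheses. A survey sign with index
$j$ then has mean $\pm\sigma_j\rho'$ under $r_\pm$, where $\rho'=\rho c_0E\xi^2/Er_0\le\rho$. Let
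$\mathsf S_\pm$ be the law of $n_j$ independent signs of mean $\pm\rho'$, and let $\mathsf E_\pm$ be the
law of the external signs in group $j$ when $\sigma_j=\pm1$. Under $r_\pm$, group $j$ has law
$\mathsf P_\pm=(\mathsf S_+\otimes\mathsf E_\pm+\mathsf S_-\otimes\mathsf E_\mp)/2$. Consequently
\[
\mathsf P_+-\mathsf P_-=\tfrac12(\mathsf S_+-\mathsf S_-)\otimes(\mathsf E_+-\mathsf E_-),\qquad
\mathsf P_++\mathsf P_-=\tfrac12(\mathsf S_++\mathsf S_-)\otimes(\mathsf E_++\mathsf E_-).
\]
The quantity $D(\mathsf P,\mathsf Q)=\sum(\mathsf P-\mathsf Q)^2/(\mathsf P+\mathsf Q)$ lies between
$d_H^2$ and $2d_H^2$. Two signs with means $\pm\mu$ have $d_H^2\le2\mu^2$. Hence
\[
d_H^2(\mathsf P_+,\mathsf P_-)\le\tfrac12D(\mathsf S_+,\mathsf S_-)\,D(\mathsf E_+,\mathsf E_-)
\le32\,n_jm_j\rho^4 .
\]
Since $E\sum_{j\ge1}n_jm_j\le nm/d$, the two mixtures have $d_H^2\le Cc_3^4$.

\paragraph{Case $m<n$.}
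Here $\eps_*^4\le9k/m^2$. Take $c_2=E(r_\pm\xi)/Er_\pm$ under $r_\pm$. The survey signs with $j\ge1$
are then fair under both hypotheses. Under either one, the $\chi^2$ divergence of the external signs
in group $j$ from fair signs is
\[
\tfrac12\prod_i\{1+\rho^2s(U_i)^2\}+\tfrac12\prod_i\{1-\rho^2s(U_i)^2\}-1\le\cosh(4m_j\rho^2)-1,
\]
and it is zero if $m_j\le1$. As $d_H^2\le\min(\chi^2,2)$, the group contributes at most
$Cm_j(m_j-1)\rho^4$ to $d_H^2$. Since $E\sum_{j\ge1}m_j(m_j-1)\le4m^2/d$, both mixtures are within
$d_H^2\le Cc_3^4$ of one common law.

\medskip
In both cases, fix $c_3$ so small that the total variation distance is at most $1/2$. By Le Cam's
bound, for one hypothesis and some $\sigma$, the error is at least $c_0\ip\eta b$ with probability at
least $1/4$. Comparison with (\ref{eq:small}) completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:convex}}

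\paragraph{Part (a).}
We use the affine estimator of \cite{Don} with an estimated operator, and the notation of the proof
of Theorem \ref{thm:main}. Only the first and third exceptional events are needed. Put
$\eps^2=1/n+k/m$. Choose a scalar $a$ and a vector $v$ to minimize
\[
\Phi(a,v)=\sup_{\nu\in\calV}\big|a+\ip v{K_1\nu}-\ip b\nu\big|+\eps\|v\|,
\]
and estimate $\lambda$ by $a+\ip vy$. By (\ref{eq:noise}), $\|\Delta_1\|_F\lesssim\eps$. Also
$(1-\widehat p)(y-K\nu)=\bar y-K\bar\nu+(\widehat p-p)K\nu$ and $\|K\|\le\sqrt2$. As $v$ is independent
of the survey, $|\ip v{y-K\nu}|\lesssim\|v\|/\sqrt n$. The error is therefore $\lesssim\min\Phi$.

The set $\calV-\calV$ is convex and weakly compact. By the minimax theorem, for $\eps'>0$,
\[
\inf_w\Big[\sup_{\delta\in\calV-\calV}\ip{b-\calK^*w}\delta+\eps'\|w\|\Big]
=\sup_{\delta\in\calV-\calV}\inf_w\big[\ip b\delta-\ip w{\calK\delta}+\eps'\|w\|\big]
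=\omega_\calV(\eps').
\]
For any $w$, take $v_x=w(x)\sqrt{\widehat q_x}$ and the best $a$. As in Step 5, $\Phi(a,v)$ is at most
$\sup_\delta\ip{b-\calK^*w}\delta$ plus $(B\sqrt\pi+\sqrt2B\|\Delta_1\|_F+\sqrt2\eps)\|w\|$. Hence
$\min\Phi\lesssim\omega_\calV(\sqrt{\eps^2+\pi})$.

\paragraph{Part (b).}
The argument uses a random codebook, as in the soft covering lemma \cite{Wyn}. Write $k=2d$, fix
$0<a<\min\{1/8,1/(160C)\}$, and put $\rho=a\sqrt{d/m}$. Let $g$ be uniform on $[0,1]$. Divide $[0,1]$
into $I_+=[0,1/4)$, $I_-=[1/4,1/2)$, and $2d$ intervals $I_{jz}$ of equal length, where $1\le j\le d$
and $z=\pm1$. Given a list $\calC$ of vectors in $\{\pm1\}^d$, let $\calV$ consist of the epidemics
\[
r=1\pm\theta\ \text{ on }I_\pm,\qquad r=1+\rho zv_j\ \text{ on }I_{jz},\qquad
|\theta|\le\tfrac12,\quad v\in\operatorname{conv}(\calC\cup-\calC).
\]
Then $\lambda=1+\theta$. Take $\psi(u)=(e_0+e_I)/\sqrt2$ for $u$ in the interval $I$, where $e_0$ and
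the $e_I$ are orthonormal. The coefficients $\sqrt2$ on $e_0$ and $\sqrt2(r-1)$ on $e_I$ give
$\|\nu\|^2\le3+4\rho^2d\le4$, since $m\ge k^2$.

For $\sigma\in[-1,1]^d$ define an assay as follows. A duration in $I_{jz}$ has reading $(j,z)$. A
duration in $I_\pm$ has reading $(j,z)$ with probability $(1\pm\rho z\sigma_j)/(2d)$. Then $q_x=1/k$ and
\begin{equation}\label{eq:Kconv}
(\calK\nu)(j,z)=1+\rho z(\theta\sigma_j+v_j)/2 .
\end{equation}
For sign vectors $\sigma',\sigma''$, take $\sigma=(\sigma'+\sigma'')/2$. Let
$\mathsf P_{\sigma'\sigma''}$ be the law of both samples when $\theta\sigma+v=\sigma'/4$ in
(\ref{eq:Kconv}). If $\sigma''\in\calC$, this law arises from $\theta=1/2$ and $v=-\sigma''/4$. If
$\sigma'\in\calC$, it arises from $\theta=0$ and $v=\sigma'/4$. Consider the two priors in which one of
$\sigma',\sigma''$ is uniform on $\calC$ and the other, denoted $\sigma^\circ$, is independently uniform
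on $\{\pm1\}^d$. Under these priors the incidences are $3/2$ and $1$.

Let $\mathsf P_*$ be the law of the data when $\rho=0$. Each observation has $\chi^2$ divergence at most
$\rho^2$ from its law under $\mathsf P_*$. Since $n\le m$,
\[
\int(d\mathsf P_{\sigma'\sigma''}/d\mathsf P_*)^2\,d\mathsf P_*\le e^{5m\rho^2}=e^{5a^2d},
\]
and by convexity the same holds after averaging over $\sigma^\circ$. Draw $\calC$ as
$\lceil10^4e^{5a^2d}\rceil$ independent uniform sign vectors. Each prior mixture is then an average of
$|\calC|$ independent laws, whose mean is the mixture with both vectors uniform on $\{\pm1\}^d$. By the
Cauchy--Schwarz inequality, its expected total variation distance from that mean is at most
$\frac12(e^{5a^2d}/|\calC|)^{1/2}\le1/200$. Fix a $\calC$ for which the two prior mixtures are within
$1/100$ of each other. Under one of the priors, the error is at least $1/4$ with probability at least
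$0.495$.

It remains to bound the modulus. By Hoeffding's inequality,
$\max_{v\in\calC}|\ip{\sigma^\circ}v|\le4ad$ except with probability $2|\calC|e^{-8a^2d}$, which is below
$0.01$ for large $d$. Suppose that this bound holds, and let $(\theta,v)$ now be the difference between
the parameters of two members of $\calV$ with $\|\calK(\nu-\nu')\|\le a\rho$. By (\ref{eq:Kconv}),
$\|\theta\sigma+v\|\le2a\sqrt d$. Taking the inner product with $\sigma^\circ$ gives
\[
|\theta|\,(d-4ad)/2-8ad\le2ad,\qquad\text{so that}\quad|\theta|\le40a .
\]
Thus $C\omega_\calV(a\rho)\le40Ca<1/4$, where $a\rho=(a^2/\sqrt2)\sqrt{k/m}$. Under the chosen prior,
the error exceeds $C\omega_\calV(a\rho)$ with probability at least $0.485$. The same is therefore true
for some pair $(\sigma',\sigma'')$ in its support. This proves (b) with $c=a^2/\sqrt2$. \hfill$\square$

\end{document}
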